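\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\To}{\Rightarrow}

\begin{document}
\title{Minimal Presentations of Pseudodistributive Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many coherence axioms a pseudodistributive law needs. For the usual data the answer is three, against the five of Walker's definition. For the decagon form, the pseudoalgebra form and a self-dual ``octagon'' form, the answer is two. We also show that Walker's five axioms are independent, that his compatibility axiom for the decagon is not redundant, and that every formal diagram of modifications in a pseudodistributive law commutes.
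\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two monads $(T,u,m)$ and $(P,\eta,\mu)$ can be composed when there is a distributive law between them, that is, a transformation $\lambda\colon TP\to PT$ making Beck's two triangles and two pentagons commute \cite{beck}. For pseudomonads these four diagrams are filled by invertible modifications, and one has to say which equations the modifications satisfy.

After a special case had been treated by Kelly \cite{kellydist}, the general definition was given by Marmolejo \cite{marm1999} with nine axioms. Tanaka \cite{tanaka} proposed a tenth, and Marmolejo and Wood \cite{marm2008} derived all ten from eight. Walker \cite{walker} derived them from five, which is the count quoted in current work \cite{bg}. He also introduced several equivalent presentations, among them a decagon form with three axioms and a pseudoalgebra form with four. He expected his five axioms to be minimal, and left open whether the third axiom of the decagon form is redundant.

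We show that none of the five can be deleted, and indeed that no four of the ten classical axioms imply the rest. Nevertheless the number can be lowered, if one looks outside this list.

The starting point is in dimension one. Caenepeel, Ion, Militaru and Zhu \cite[\S2]{cimz} observed, for algebras over a field, that in the presence of the triangles Beck's pentagons amount to the octagon
\begin{equation}\label{octagon}
\vcenter{\xymatrix{
TPTP\ar[r]^{TP\lambda}\ar[d]_{\lambda TP} & TP^{2}T\ar[r]^{T\mu T} & TPT\ar[r]^{\lambda T} & PT^{2}\ar[d]^{Pm}\\
PT^{2}P\ar[r]_{PmP} & PTP\ar[r]_{P\lambda} & P^{2}T\ar[r]_{\mu T} & PT.}}
\end{equation}
In dimension two, a modification filling \eqref{octagon} induces an associator for $PT$. That a pseudodistributive law makes $PT$ a pseudomonad is due to Marmolejo \cite{marm1999}. We prove that, conversely, the triangle and pentagon equations for this associator imply all ten axioms, with no compatibility condition added. This leads to the following counts.

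\begin{center}
\medskip
\begin{tabular}{l|c|c|c}
presentation & modifications & axioms in \cite{walker} & axioms here\\ \hline
pseudomonoidal & 4 & 5 & 3\\
octagon & 3 & -- & 2\\
decagon & 3 & 3 & 2\\
pseudoalgebra & 3 & 4 & 2
\end{tabular}
\medskip
\end{center}

\noindent Each entry in the last column is the least possible, even when arbitrary equations between pasting diagrams are allowed as axioms. If one asks only that the two triangles commute up to some isomorphism, then the pentagon equation for the octagon is the only equation left to check.

The idea of obtaining axioms for a pseudodistributive law from Kelly's redundancies for monoidal categories \cite{kelly1964} is Walker's, who applies it to the decagon. The advantage of the octagon is that its associator respects both the left action of $P$ and the right action of $T$ on $PT$, whereas a general decagon respects only the first. Our treatment of units uses results of Saavedra and Kock \cite{saavedra,kock}.

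Along the way we prove a coherence theorem: any two parallel formal pastings of the modifications of a pseudodistributive law are equal. In \cite{walker} coherence is available only for pastings which come from the extended pseudomonad on the Kleisli bicategory.

\subsection{Structure of the paper}

Section \ref{sec:psm} fixes notation and justifies leaving the constraints of $T$ and $P$ out of all formulas. Section \ref{sec:pres} gives the presentations. Section \ref{sec:equiv} proves the coherence theorem and the equivalence of the presentations (Theorem \ref{main}). Section \ref{sec:min} proves the lower bounds and answers the two questions from \cite{walker} mentioned above.

\section{Pseudomonads}\label{sec:psm}

\subsection{Pseudomonads in a Gray monoid}

We work in a Gray monoid $\M$ \cite{daystreet}, such as the endomorphisms of an object of a Gray-category. Every monoidal bicategory is monoidally biequivalent to a Gray monoid \cite{gps}, so this covers pseudomonads on 2-categories and bicategories. In that case the objects, 1-cells and 2-cells of $\M$ play the roles of pseudofunctors, pseudonatural transformations and modifications.

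We write juxtaposition for the tensor product, $\cdot$ for composition of 1-cells and whiskering, and $\circ$ for vertical composition, in decreasing order of precedence. Objects and 1-cells also stand for their identities. To \emph{restrict} a cell $c$ along $f$ is to form $c\cdot f$. The \emph{interchanger} of $f\colon X\to X'$ and $g\colon Y\to Y'$ is the given isomorphism $fY'\cdot Xg\To X'g\cdot fY$.

\begin{defn}
A \emph{pseudomonad} is an object $T$ with 1-cells $u\colon I\to T$ and $m\colon T^{2}\to T$ and invertible \emph{constraints} $m\cdot uT\cong1_T\cong m\cdot Tu$ and $m\cdot Tm\cong m\cdot mT$, satisfying the triangle and pentagon axioms of a pseudomonoid \cite{daystreet}.
\end{defn}

Fix pseudomonads $(T,u,m)$ and $(P,\eta,\mu)$, and one further 1-cell $\kappa$, of type $TP\to PT$ or $TPT\to PT$. The \emph{generators} are $u,m,\eta,\mu,\kappa$. A \emph{layer} is an expression $XgY$, where $g$ is a generator and $X,Y$ are words in $T$ and $P$. A \emph{formal 1-cell} is a composable string of layers. Let $\M_0$ be the Gray monoid whose objects are the words, whose 1-cells are the formal 1-cells, and whose 2-cells are all the 2-cells of $\M$ between their values.

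A \emph{formal pasting} of a list of invertible 2-cells of $\M_0$ is a vertical composite in $\M_0$ of cells $g\cdot Xc^{\pm1}Y\cdot h$, with $c$ in the list. A \emph{structural cell} is a formal pasting of interchangers and the constraints of $T$ and $P$.

We use Lack's coherence theorem \cite{lack} (see also \cite{verdon}) in the following form. \emph{Two parallel structural cells which involve only the generators and constraints of a single pseudomonad are equal.}

\subsection{Suppressing the structural cells}

Let $S$ be the class of formal pastings of some list which includes the interchangers. Call $S$ \emph{thin} if any two parallel members of $S$ are equal. A thin class can be \emph{collapsed}: we identify formal 1-cells joined by a member of $S$, and we identify 2-cells which differ by composition with members of $S$. Since $S$ is closed under composition, inverses and whiskering, the result is a Gray monoid. Its interchangers are identities, so it is a strict monoidal 2-category. By thinness, the quotient map is bijective on the 2-cells between any two given formal 1-cells. Hence such 2-cells may be constructed, and equations between them checked, after collapsing.

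The first lemma is of a familiar kind; compare \cite{fm,houston}.

\begin{lem}
The formal pastings of interchangers form a thin class.
\end{lem}

\begin{proof}
Consider a formal 1-cell with layers $X_ig_iY_i$, numbered $1,\dots,n$ in order of application, and let $k_i$ be the length $|X_i|$. If $k_{i+1}+|\operatorname{dom}g_{i+1}|\le k_i$, an interchanger lets us apply $g_{i+1}$ before $g_i$. Call this the \emph{move} at $i$. Every formal pasting of interchangers is a composite of moves and their inverses.

The move at $i$ fixes $k_{i+2},\dots,k_n$. It replaces $k_{i+1}$ by
\[
k_i-|\operatorname{dom}g_{i+1}|+|\operatorname{cod}g_{i+1}|>k_{i+1},
\]
where we use that every generator has nonempty codomain. So $(k_n,\dots,k_1)$ increases lexicographically. Its entries are bounded, and therefore every sequence of moves terminates.

Two moves at $i$ and $j>i+1$ complete to a square of moves, which commutes by the middle four interchange law. Moves at $i$ and $i+1$ complete to a hexagon of moves, which commutes by naturality of the interchanger. By well-founded induction, as in Newman's lemma, all maximal sequences of moves from $f$ have the same target and the same composite $n_f$. Every move $f\To f'$ equals $n_{f'}^{-1}\circ n_f$, and hence so does every zigzag of moves from $f$ to $f'$.
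\end{proof}

Let $\M_1$ be the resulting collapse. Its underlying strict monoidal category is free on the generators. Put $m_0=u$, $m_1=1_T$ and $m_{i+1}=m\cdot Tm_i$ for $i\ge1$, and define $\mu_j\colon P^j\to P$ in the same way. A \emph{forest} into a word $X$ is a tensor product with one factor $m_i$ for each letter $T$ of $X$, and one factor $\mu_j$ for each letter $P$.

Given $f\colon X\to Y$ in $\M_1$ and a forest $b$ into $X$, a \emph{rewrite} of $(f,b)$ is a triple $(b',L,\nu)$. Here $b'$ is a forest into $Y$, $L$ is a 1-cell of $\M_1$, and $\nu\colon f\cdot b\To b'\cdot L$ is an invertible 2-cell. We rewrite $(m,m_im_{i'})$ by the structural cell $m\cdot m_im_{i'}\To m_{i+i'}$ and $(u,1_I)$ by the identity of $m_0$, in both cases with $L$ an identity. We treat $\mu$ and $\eta$ likewise.

Suppose that a rewrite of every $(\kappa,b)$ has been chosen as well. We then get a rewrite of every $(f,b)$, with 2-cell $\nu(f,b)$, by the following rules.
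\begin{itemize}
\item The rewrite of $(1,b)$ is $(b,1,1)$.
\item The rewrite of $(f_1f_2,b_1b_2)$ is the tensor product of those of $(f_1,b_1)$ and $(f_2,b_2)$.
\item If $(f,b)$ has rewrite $(b',L,\nu)$ and $(g,b')$ has rewrite $(b'',L',\nu')$, then $(g\cdot f,b)$ has rewrite $\bigl(b'',\,L'\cdot L,\,(\nu'\cdot L)\circ(g\cdot\nu)\bigr)$.
\end{itemize}
These rules make the 1-cells equipped with a rewrite for every forest into a strict monoidal category, so the extension is well defined by freeness. Call an invertible 2-cell $c\colon f\To f'$ \emph{compatible} if, for every $b$, the rewrites of $(f,b)$ and $(f',b)$ have the same $b'$ and $L$, and
\[
\nu(f',b)\circ(c\cdot b)=\nu(f,b).
\]

\begin{lem}\label{criterion}
Suppose that, for some choice of rewrites for $\kappa$, every member of a list $C$ of invertible 2-cells is compatible. Then the formal pastings of $C$ and the structural cells form a thin class.
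\end{lem}

\begin{proof}
The constraints of $T$ and $P$ are compatible by Lack's theorem. Compatible cells are clearly closed under vertical composition and inverses. They are closed under tensoring by the second rule, and under whiskering by the third rule and the middle four interchange law. So every pasting $c\colon f\To f'$ in question is compatible. Taking $b$ to be the identity forest gives $c=\nu(f',1)^{-1}\circ\nu(f,1)$.
\end{proof}

Rewriting $(\kappa,b)$ as $(1,\kappa\cdot b,1)$ and taking $C$ empty, we obtain the following.

\begin{prop}
The structural cells form a thin class.
\end{prop}

\noindent\textbf{Convention.} From now on we collapse the structural cells. We thus compute in a strict monoidal 2-category in which $T$ and $P$ are strict monoids. Each equation below stands for the equation in $\M$ obtained by inserting structural cells, and it does not matter how they are inserted.

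\section{Presentations of pseudodistributive laws}\label{sec:pres}

Throughout we write
\[
t=\eta T\colon T\to PT,\qquad p=Pu\colon P\to PT,\qquad e=\eta u\colon I\to PT.
\]
Given $\lambda\colon TP\to PT$, we also write
\begin{gather*}
\alpha=Pm\cdot\lambda T\colon TPT\to PT,\qquad \beta=\mu T\cdot P\lambda\colon PTP\to PT,\\
M=\mu T\cdot P\alpha=Pm\cdot\beta T\colon PTPT\to PT.
\end{gather*}
The directions of the 2-cells and the names of the known axioms follow \cite{walker}.

\subsection{Pseudomonoidal definition of pseudodistributive laws}

\emph{Pseudomonoidal data} on $\lambda$ consist of invertible 2-cells
\begin{align*}
\omega_1&\colon p\To\lambda\cdot uP, & \omega_2&\colon\lambda\cdot T\eta\To t,\\
\omega_3&\colon\alpha\cdot T\lambda\To\lambda\cdot mP, & \omega_4&\colon\lambda\cdot T\mu\To\beta\cdot\lambda P.
\end{align*}
An \emph{octagon} is an invertible 2-cell $\Theta\colon\alpha\cdot T\beta\To\beta\cdot\alpha P$, that is, one filling \eqref{octagon}. The cells $\omega_3$ and $\omega_4$ paste to the octagon
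\begin{equation}\label{theta}
\Theta[\omega]=(\mu T\cdot P\omega_3\cdot\lambda TP)\circ(Pm\cdot\omega_4T\cdot TP\lambda).
\end{equation}

\begin{defn}[\cite{marm1999,marm2008,gl,walker}]
A \emph{pseudodistributive law} of $T$ over $P$ is a 1-cell $\lambda$ with pseudomonoidal data satisfying the following ten equations.
\begin{gather}
(\omega_3\cdot TuP)\circ(\alpha\cdot T\omega_1)=1_\lambda\tag{W1}\\
(\beta\cdot\omega_2P)\circ(\omega_4\cdot T\eta P)=1_\lambda\tag{W2}\\
(\omega_3\cdot TmP)\circ(\alpha\cdot T\omega_3)=(\omega_3\cdot mTP)\circ(Pm\cdot\omega_3T\cdot T^2\lambda)\tag{W3}\\
(\beta\cdot\omega_4P)\circ(\omega_4\cdot T\mu P)=(\mu T\cdot P\omega_4\cdot\lambda P^2)\circ(\omega_4\cdot TP\mu)\tag{W4}\\
(\beta\cdot\omega_3P)\circ(\Theta[\omega]\cdot T\lambda P)\circ(\alpha\cdot T\omega_4)=(\omega_4\cdot mP^2)\circ(\omega_3\cdot T^2\mu)\tag{W5}\\
(\omega_3\cdot uTP)\circ(Pm\cdot\omega_1T\cdot\lambda)=1_\lambda\tag{W6}\\
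(\mu T\cdot P\omega_2\cdot\lambda)\circ(\omega_4\cdot TP\eta)=1_\lambda\tag{W7}\\
(\omega_2\cdot m)\circ(\omega_3\cdot T^2\eta)=(Pm\cdot\omega_2T)\circ(\alpha\cdot T\omega_2)\tag{W8}\\
(\omega_4\cdot uP^2)\circ(\omega_1\cdot\mu)=(\beta\cdot\omega_1P)\circ(\mu T\cdot P\omega_1)\tag{W9}\\
(\omega_2\cdot u)\circ(\omega_1\cdot\eta)=1_e\tag{W10}
\end{gather}
\end{defn}

Walker's five axioms are (W1)--(W5). We will replace the last three of them by one.

\begin{defn}\label{three}
A \emph{pseudodistributive law (in reduced pseudomonoidal form)} is a 1-cell $\lambda$ with pseudomonoidal data satisfying (W1) and (W2), such that $\Theta=\Theta[\omega]$ satisfies the following equation of 2-cells on $TPTPTP$:
\begin{multline}
(\mu T\cdot P\Theta\cdot\alpha PTP)\circ(Pm\cdot\Theta T\cdot TPT\beta)\\
=(\beta\cdot PmP\cdot\Theta TP)\circ(\Theta\cdot TMP)\circ(\alpha\cdot T\mu T\cdot TP\Theta).\tag{O2}
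\end{multline}
\end{defn}

\begin{rem}\label{duality}
There is a duality, given by reversing the tensor product and the 2-cells and exchanging $T$ with $P$. It exchanges $\alpha$ with $\beta$, $\omega_1$ with $\omega_2$, and $\omega_3$ with $\omega_4$. It exchanges (W1), (W3), (W6), (W8) with (W2), (W4), (W7), (W9) respectively, and it fixes \eqref{theta}, (W5) and (W10).
\end{rem}

\subsection{Octagon definition of pseudodistributive laws}

We may also take the octagon itself as data.

\begin{defn}
A \emph{pseudodistributive law (in octagon form)} is a 1-cell $\lambda$ with invertible 2-cells $\omega_1,\omega_2$ as above and an octagon $\Theta$, satisfying (O2) and
\begin{equation}
(\beta\cdot\omega_2P)\circ(\Theta\cdot TeP)\circ(\alpha\cdot T\omega_1)=1_\lambda.\tag{O1}
\end{equation}
\end{defn}

From any triple $(\omega_1,\omega_2,\Theta)$ we obtain pseudomonoidal data by setting
\begin{equation}\label{back}
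\begin{aligned}
\omega_3[\Theta]&=(\beta\cdot PmP\cdot\omega_2TP)\circ(\Theta\cdot T\eta TP),\\
\omega_4[\Theta]&=(\Theta\cdot TPuP)\circ(\alpha\cdot T\mu T\cdot TP\omega_1).
\end{aligned}
\end{equation}

\subsection{Pseudoalgebra definition of pseudodistributive laws}

Now let $\alpha\colon TPT\to PT$ be an arbitrary 1-cell, and put $M=\mu T\cdot P\alpha$. \emph{Pseudoalgebra data} on $\alpha$ consist of invertible 2-cells
\[
\psi\colon1_{PT}\To\alpha\cdot uPT,\qquad\xi\colon\alpha\cdot Tt\To t\cdot m,\qquad\Psi\colon\alpha\cdot TM\To M\cdot\alpha PT.
\]
Walker's pseudoalgebra form imposes four axioms on these data.
\begin{gather}
(M\cdot(\xi\cdot Tu)PT)\circ(\Psi\cdot TePT)\circ(\alpha\cdot T\psi)=1_\alpha\tag{M1}\\
\begin{aligned}
&(\mu T\cdot P\Psi\cdot\alpha PTPT)\circ(\Psi\cdot TPTM)\\
&\qquad=(M\cdot\Psi PT)\circ(\Psi\cdot TMPT)\circ(\alpha\cdot T\mu T\cdot TP\Psi)
\end{aligned}\tag{M2}\\
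(\xi\cdot uT)\circ(\psi\cdot t)=1_t\tag{MC1}\\
(\xi\cdot mT)\circ(M\cdot\xi t)\circ(\Psi\cdot Ttt)=(\xi\cdot Tm)\circ(\alpha\cdot T\xi)\tag{MC2}
\end{gather}

\begin{defn}
Let $\Delta$ be the left side of (M1), and let $\Gamma,\Gamma'$ be the left and right sides of (MC2). A \emph{pseudodistributive law (in reduced pseudoalgebra form)} is a 1-cell $\alpha$ with pseudoalgebra data satisfying (M2) and
\begin{equation}
M\cdot\Gamma\Delta=M\cdot\Gamma'\alpha.\tag{M0}
\end{equation}
\end{defn}

\subsection{Decagon definition of pseudodistributive laws}

\emph{Decagon data} on $\lambda$ consist of $\omega_1$, $\omega_2$ and an invertible 2-cell $\Omega\colon\alpha\cdot TM\To M\cdot\alpha PT$, where again $\alpha=Pm\cdot\lambda T$. They give the pseudoalgebra data
\begin{equation}\label{dectoalg}
\psi=Pm\cdot\omega_1T,\qquad\xi=Pm\cdot\omega_2T,\qquad\Psi=\Omega.
\end{equation}
Walker's axioms (D1) and (D2) are (M1) and (M2) for these data. His third axiom is
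\begin{equation}
(\mu T\cdot P\xi\cdot\alpha T)\circ(\Omega\cdot TPTt)=\alpha\cdot T\mu T\cdot TP\xi.\tag{DC2}
\end{equation}

\begin{defn}
Let (D0) be the equation (M0) with $\Gamma,\Gamma'$ taken to be the two sides of (DC2). A \emph{pseudodistributive law (in reduced decagon form)} is a 1-cell $\lambda$ with decagon data satisfying (D0) and (D2).
\end{defn}

\begin{rem}
The axioms (M0) and (D0) just multiply two equations together. Their purpose is to show that the lower bound of Section \ref{sec:min} is attained. The natural presentation with two axioms is the octagon form.
\end{rem}

\section{Equivalence of presentations of pseudodistributive laws}\label{sec:equiv}

\begin{thm}\label{main}
Let $T$ and $P$ be pseudomonads and let $\lambda\colon TP\to PT$ be a 1-cell. The following structures on $\lambda$ are in bijection:
\begin{enumerate}
\item pseudodistributive laws;
\item laws in reduced pseudomonoidal form, with axioms \textup{(W1), (W2), (O2)};
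\item laws in octagon form, with axioms \textup{(O1), (O2)};
\item laws in reduced decagon form, with axioms \textup{(D0), (D2)}.
\end{enumerate}
The bijection between \textup{(1)} and \textup{(2)} is the identity. If there exist isomorphisms $\lambda\cdot uP\cong Pu$ and $\lambda\cdot T\eta\cong\eta T$, these structures are also in bijection with
\begin{enumerate}
\setcounter{enumi}{4}
\item pairs consisting of an octagon satisfying \textup{(O2)} and an arbitrary invertible 2-cell $\iota\colon\lambda\cdot u\eta\To\eta u$.
\end{enumerate}
Moreover, for pseudoalgebra data on any $\alpha\colon TPT\to PT$, the axiom \textup{(MC1)} follows from \textup{(M1)} and \textup{(MC2)}, and Walker's four axioms are together equivalent to \textup{(M0)} and \textup{(M2)}.
\end{thm}

The proof occupies the rest of this section.

\subsection{Coherence for pseudodistributive laws}

We first show that the two triangles can be suppressed along with the structural cells.

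\begin{lem}\label{normal}
If $\omega_1$ and $\omega_2$ satisfy \textup{(W10)}, then the formal pastings of $\omega_1$, $\omega_2$ and the structural cells form a thin class.
\end{lem}

\begin{proof}
Rewrite $(\lambda,m_i\mu_j)$ as
\[
(\mu_jm_0,\,1,\,\omega_1^{-1}\cdot\mu_j)\quad\text{if }i=0,\qquad(\mu_0m_i,\,1,\,\omega_2\cdot m_i)\quad\text{if }j=0,
\]
and as $(1,\lambda\cdot m_i\mu_j,1)$ otherwise. The two prescriptions for $i=j=0$ agree by (W10). The rewrites of $(Pu,\mu_j)$ and $(\lambda\cdot uP,\mu_j)$ both have $b'=\mu_jm_0$ and $L=1$, and their 2-cells are $1$ and $\omega_1^{-1}\cdot\mu_j$. So $\omega_1$ is compatible. The same argument applies to $\omega_2$, and we conclude by Lemma \ref{criterion}.
\end{proof}

We call the collapse of this class the \emph{normal collapse}. In it $\omega_1$ and $\omega_2$ are identities. The axioms (W1), (W6), (W8) and (W2), (W7), (W9) then say, respectively, that the following 2-cells are identities:
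\begin{equation}\label{units}
\omega_3\cdot TuP,\quad\omega_3\cdot uTP,\quad\omega_3\cdot T^2\eta;\qquad\omega_4\cdot T\eta P,\quad\omega_4\cdot TP\eta,\quad\omega_4\cdot uP^2.
\end{equation}

\begin{thm}\label{coherence}
In a pseudodistributive law, any two parallel formal pastings of $\omega_1,\dots,\omega_4$ and the structural cells are equal.
\end{thm}

\begin{proof}
Let $\lambda^{i,j}\colon T^iP^j\to P^jT^i$ be the $i\times j$ grid of copies of $\lambda$ in $\M_1$. It is an identity if $ij=0$, it is $\lambda$ if $i=j=1$, and
\begin{equation}\label{grid}
\lambda^{i+i',j}=\lambda^{i,j}T^{i'}\cdot T^i\lambda^{i',j},\qquad\lambda^{i,j+j'}=P^j\lambda^{i,j'}\cdot\lambda^{i,j}P^{j'}.
\end{equation}
We will apply Lemma \ref{criterion}, rewriting $(\lambda,m_i\mu_j)$ as $(\mu_jm_i,\lambda^{i,j},\nu_{i,j})$ for suitable $\nu_{i,j}$. By \eqref{grid}, the source and target of each $\omega_k$ then give the same $b'$ and $L$. The remaining conditions concern only 2-cells, so we pass to the normal collapse.

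\emph{Step 1: slides.} For $f\colon T^i\to T^k$ and $g\colon P^j\to P^n$, an \emph{$(f,g)$-slide} is an invertible 2-cell $\sigma\colon\lambda^{k,n}\cdot fg\To gf\cdot\lambda^{i,j}$. Such a slide can be composed with others in three ways.
\begin{itemize}
\item With an $(f',g')$-slide $\tau$, where $f'$ and $g'$ have domains $T^k$ and $P^n$, it gives the $(f'\cdot f,\,g'\cdot g)$-slide
\[
\tau\bullet\sigma=(g'f'\cdot\sigma)\circ(\tau\cdot fg).
\]
\item With an $(f',g)$-slide $\sigma'$, where $f'\colon T^{i'}\to T^{k'}$, it gives the $(ff',g)$-slide
\[
\sigma\otimes_T\sigma'=(\sigma f'\cdot T^i\lambda^{i',j})\circ(\lambda^{k,n}T^{k'}\cdot f\sigma').
\]
\item With an $(f,g')$-slide $\sigma'$, where $g'\colon P^{j'}\to P^{n'}$, it gives the $(f,gg')$-slide
\[
\sigma\otimes_P\sigma'=(g\sigma'\cdot\lambda^{i,j}P^{j'})\circ(P^n\lambda^{k,n'}\cdot\sigma g').
\]
\end{itemize}
Each operation is associative, since both bracketings expand to the same composite of three whiskered cells. Any two of the operations satisfy the interchange law. Indeed, each side of such a law expands to a composite of four whiskered cells. The two composites differ only in the order of the middle two cells, and these act on disjoint parts of the 1-cell.

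The cell $\phi=\omega_3^{-1}$ is an $(m,1_P)$-slide, and $\chi=\omega_4$ is a $(1_T,\mu)$-slide. On expanding the definitions, (W3), (W4) and (W5) become
\begin{equation}\label{slideax}
\begin{gathered}
\phi\bullet(\phi\otimes_T1_\lambda)=\phi\bullet(1_\lambda\otimes_T\phi),\qquad\chi\bullet(\chi\otimes_P1_\lambda)=\chi\bullet(1_\lambda\otimes_P\chi),\\
\chi\bullet(\phi\otimes_P\phi)=\phi\bullet(\chi\otimes_T\chi).
\end{gathered}
\end{equation}

\emph{Step 2: two sums.} For slides with $k=n=1$, put
\[
\sigma+_T\sigma'=\phi\bullet(\sigma\otimes_T\sigma'),\qquad\sigma+_P\sigma'=\chi\bullet(\sigma\otimes_P\sigma').
\]
By Step 1,
\[
(\sigma+_T\sigma')+_T\sigma''=\phi\bullet(\phi\otimes_T1_\lambda)\bullet(\sigma\otimes_T\sigma'\otimes_T\sigma''),
\]
and similarly for the other bracketing. So the first equation of \eqref{slideax} makes $+_T$ associative. Likewise the second makes $+_P$ associative. The third gives the interchange law for the two sums:
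\begin{align*}
(\sigma+_T\sigma')+_P(\tau+_T\tau')&=\chi\bullet(\phi\otimes_P\phi)\bullet\bigl((\sigma\otimes_T\sigma')\otimes_P(\tau\otimes_T\tau')\bigr)\\
&=\phi\bullet(\chi\otimes_T\chi)\bullet\bigl((\sigma\otimes_P\tau)\otimes_T(\sigma'\otimes_P\tau')\bigr)\\
&=(\sigma+_P\tau)+_T(\sigma'+_P\tau').
\end{align*}

\emph{Step 3: the rewrites.} We need $(m_i,\mu_j)$-slides $\nu_{i,j}$. Compatibility of $\omega_1$ and $\omega_2$ says that $\nu_{i,j}$ is an identity 2-cell when $ij=0$, and we define it so. Compatibility of $\omega_3$ and $\omega_4$ says that
\begin{equation}\label{additive}
\nu_{i+i',j}=\nu_{i,j}+_T\nu_{i',j},\qquad\nu_{i,j+j'}=\nu_{i,j}+_P\nu_{i,j'}.
\end{equation}
For $i,j\ge1$, let $\nu_{1,j}$ be the $+_P$-sum of $j$ copies of $1_\lambda$, and let $\nu_{i,j}$ be the $+_T$-sum of $i$ copies of $\nu_{1,j}$.

Suppose that all the indices in \eqref{additive} are positive. The first equation holds by associativity. So does the second when $i=1$, and the general case follows by induction on $i$ using the interchange law.

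Suppose that some index in the first equation is zero. Then $\phi\cdot m_im_{i'}\mu_j$ is an identity by \eqref{units}, so the right side is $Pm\cdot(\nu_{i,j}\otimes_T\nu_{i',j})$. If $j=0$, this is an identity. If $i=0$, it is $\alpha\cdot uPT\cdot\nu_{i',j}=\nu_{i',j}$. If $i'=0$, it is $Pm\cdot PTu\cdot\nu_{i,j}=\nu_{i,j}$. In each case it equals the left side. The second equation is handled in the same way, using the last three cells of \eqref{units}.
\end{proof}

\subsection{The monoidal category of a presentation}

We recall two facts about a category with a bifunctor $*$, an object $e$, and natural isomorphisms
\[
a_{x,y,z}\colon x*(y*z)\to(x*y)*z,\qquad l_x\colon x\to e*x,\qquad r_x\colon x*e\to x.
\]
With these directions, the triangle at $(x,y)$ and the pentagon at $(w,x,y,z)$ read
\begin{gather*}
(r_x*y)\circ a_{x,e,y}\circ(x*l_y)=1,\\
a_{w*x,y,z}\circ a_{w,x,y*z}=(a_{w,x,y}*z)\circ a_{w,x*y,z}\circ(w*a_{x,y,z}).
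\end{gather*}
\begin{itemize}
\item[(K)] \emph{Kelly} \cite{kelly1964}. The triangle and pentagon imply
\[
r_e\circ l_e=1,\qquad a_{e,x,y}\circ l_{x*y}=l_x*y,\qquad r_{x*y}\circ a_{x,y,e}=x*r_y.
\]
\item[(S)] \emph{Saavedra and Kock} \cite{saavedra}, \cite[\S2]{kock}; see also \cite[\S\S2.1--2.2]{egno}. Suppose that $a$ satisfies the pentagon, and that $e*-$ and $-*e$ are equivalences. Then $(l,r)\mapsto r_e$ is a bijection from the pairs satisfying the triangle to the isomorphisms $\iota\colon e*e\to e$. Given $\iota$, the map $r_x$ is the unique one with $(r_x*e)\circ a_{x,e,e}=x*\iota$. In particular, every $\iota$ satisfies $(\iota*e)\circ a_{e,e,e}=e*\iota$.
\end{itemize}

Let $\E$ be the category whose objects are the 1-cells $x\colon X\to PT$, for all words $X$, and whose morphisms are the 2-cells. Write $v$ for the object $1_{PT}$. Pseudoalgebra data equip $\E$ with a bifunctor and natural isomorphisms as above, namely
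\begin{gather*}
x*y=M\cdot xy,\qquad a_{x,y,z}=\mu T\cdot P\Psi\cdot xyz,\\
l_x=\psi\cdot x,\qquad r_x=\mu T\cdot P(\xi\cdot Tu)\cdot x.
\end{gather*}
All of these commute with restriction in each variable. No axioms are assumed so far. Even so, $l$ and $r$ show that $e*-$ and $-*e$ are equivalences, and in particular faithful. Note that
\[
t*x=\alpha\cdot Tx,\qquad a_{t,y,z}=\Psi\cdot Tyz,\qquad r_t=\xi\cdot Tu.
\]

Decagon data give such a structure through \eqref{dectoalg}. In this case $x*p=\beta\cdot xP$, $l_p=\omega_1$ and $r_t=\omega_2$. Hence (W10) is the equation $r_e\circ l_e=1$. A triple $(\omega_1,\omega_2,\Theta)$ gives decagon data with $\Omega=Pm\cdot\Theta T$, and then $a_{t,v,p}=\Theta$.

Define endofunctors of $\E$ by $\sP x=\mu T\cdot Px$ and $\sT x=Pm\cdot xT$. Then
\[
p=\sP e,\qquad t=\sT e,\qquad v=\sP t=\sT p.
\]
For any pseudoalgebra data, associativity of $\mu$ gives
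\begin{equation}\label{left}
(\sP x)*y=\sP(x*y),\qquad r_{\sP x}=\sP r_x,\qquad a_{\sP x,y,z}=\sP a_{x,y,z}.
\end{equation}
For a triple $(\omega_1,\omega_2,\Theta)$, associativity of $m$ also gives
\begin{equation}\label{right}
x*(\sT y)=\sT(x*y),\qquad l_{\sT x}=\sT l_x,\qquad a_{x,y,\sT z}=\sT a_{x,y,z}.
\end{equation}
The first two equations of \eqref{right} hold for all decagon data.

\begin{lem}\label{monoidal}
For pseudoalgebra data, \textup{(M1)} is equivalent to the triangle axiom in $\E$, and \textup{(M2)} to the pentagon axiom. For a triple $(\omega_1,\omega_2,\Theta)$, the same holds with \textup{(O1)} and \textup{(O2)}.
\end{lem}

\begin{proof}
Every triangle is a restriction of the one at $(v,v)$, and every pentagon is a restriction of the one at $(v,v,v,v)$. Term by term, (M1) is the triangle at $(t,v)$ and (M2) is the pentagon at $(t,v,v,v)$. By \eqref{left}, applying $\sP$ turns the first argument into $v$. Similarly, (O1) is the triangle at $(t,p)$ and (O2) is the pentagon at $(t,v,v,p)$. Here we apply $\sP$ and $\sT$, using \eqref{left} and \eqref{right}.
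\end{proof}

\subsection{Equivalence of the pseudomonoidal and octagon forms}

\begin{prop}\label{octtolaw}
Let $(\omega_1,\omega_2,\Theta)$ satisfy \textup{(O1)} and \textup{(O2)}. Then $\omega_1$, $\omega_2$, $\omega_3=\omega_3[\Theta]$ and $\omega_4=\omega_4[\Theta]$ satisfy \textup{(W1)--(W10)}, and $\Theta[\omega]=\Theta$.
\end{prop}

\begin{proof}
By Lemma \ref{monoidal}, $\E$ is a monoidal category, so (K) gives (W10). We may therefore pass to the normal collapse, where $l$ and $r$ are identities. There \eqref{left} and \eqref{right} give $p*x=\sP x$ and $x*t=\sT x$. In particular
\[
t*t=t\cdot m,\qquad p*p=p\cdot\mu,\qquad p*t=v,\qquad t*p=\lambda.
\]
By the triangle and (K), $a_{x,y,z}$ is an identity whenever one of its arguments is $e$. Applying $\sP$ and $\sT$, we get
\begin{equation}\label{trivial}
a_{p,y,z}=1,\qquad a_{x,y,t}=1.
\end{equation}

The formulas \eqref{back} now read $\omega_3=a_{t,t,p}$ and $\omega_4=a_{t,p,p}$. Since $t\cdot u=e=p\cdot\eta$, each cell in \eqref{units} is a component of $a$ with an argument $e$. This proves (W1), (W2) and (W6)--(W9).

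Next we write out the pentagons at $(t,p,t,p)$, $(t,t,t,p)$, $(t,p,p,p)$ and $(t,t,p,p)$, omitting the identities \eqref{trivial}:
\begin{align*}
(\sP\omega_3\cdot\lambda TP)\circ(\sT\omega_4\cdot TP\lambda)&=\Theta,\\
(\omega_3\cdot mTP)\circ(\sT\omega_3\cdot T^2\lambda)&=(\omega_3\cdot TmP)\circ(t*\omega_3),\\
(\sP\omega_4\cdot\lambda P^2)\circ(\omega_4\cdot TP\mu)&=(\omega_4*p)\circ(\omega_4\cdot T\mu P),\\
(\omega_4\cdot mP^2)\circ(\omega_3\cdot T^2\mu)&=(\omega_3*p)\circ(\Theta\cdot T\lambda P)\circ(t*\omega_4).
\end{align*}
The first says that $\Theta[\omega]=\Theta$. The others are then (W3), (W4) and (W5).
\end{proof}

In the next lemma (W10) is not available, so we do not use the normal collapse. Write $w_1$ for the left side of (W1).

\begin{lem}\label{recover}
Let pseudomonoidal data satisfy \textup{(W1)} and \textup{(W2)}, and put $\Theta=\Theta[\omega]$. Then $\omega_3[\Theta]=\omega_3$, $\omega_4[\Theta]=\omega_4$, and \textup{(O1)} holds.
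\end{lem}

\begin{proof}
Substituting \eqref{theta} into \eqref{back}, we find that $\omega_4[\Theta]$ is
\[
\bigl(\mu T\cdot P(\omega_3\cdot TuP)\cdot\lambda P\bigr)\circ\bigl(Pm\cdot\omega_4T\cdot TP(\lambda\cdot uP)\bigr)\circ\bigl(Pm\cdot(\lambda\cdot T\mu)T\cdot TP\omega_1\bigr).
\]
By the middle four interchange law, the last two factors compose to
\[
\bigl(M\cdot\lambda PT\cdot TP\omega_1\bigr)\circ\bigl(Pm\cdot\omega_4T\cdot TP^2u\bigr)=\bigl(\mu T\cdot P(\alpha\cdot T\omega_1)\cdot\lambda P\bigr)\circ\omega_4.
\]
Hence $\omega_4[\Theta]=(\mu T\cdot Pw_1\cdot\lambda P)\circ\omega_4$, which is $\omega_4$ by (W1). By the duality of Remark \ref{duality}, (W2) gives $\omega_3[\Theta]=\omega_3$. Finally, the left side of (O1) is $(\beta\cdot\omega_2P)\circ(\omega_4[\Theta]\cdot T\eta P)$, and this is an identity by (W2).
\end{proof}

\begin{prop}\label{firstthree}
The structures \textup{(1)} and \textup{(2)} of Theorem \ref{main} coincide, and the formulas \eqref{theta} and \eqref{back} put them in bijection with \textup{(3)}.
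\end{prop}

\begin{proof}
A pseudodistributive law satisfies (O2) by Theorem \ref{coherence}, so it belongs to (2). By Lemma \ref{recover}, the formula \eqref{theta} sends (2) to (3), and \eqref{back} undoes it. By Proposition \ref{octtolaw}, the formula \eqref{back} sends (3) to (1), and \eqref{theta} undoes it.
\end{proof}

\begin{prop}\label{one}
Let $\Theta$ satisfy \textup{(O2)}, and suppose that $\lambda\cdot uP\cong p$ and $\lambda\cdot T\eta\cong t$. Then $(\omega_1,\omega_2)\mapsto\omega_2\cdot u$ is a bijection from the pairs satisfying \textup{(O1)} to the invertible 2-cells $\iota\colon\lambda\cdot u\eta\To e$.
\end{prop}

\begin{proof}
The operations $*$ and $a$ depend only on $\lambda$ and $\Theta$, and they satisfy the pentagon by Lemma \ref{monoidal}. The assumed isomorphisms show that $e*-$ and $-*e$ are equivalences, so (S) applies. Note that $e*e=\lambda\cdot u\eta$.

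A pair satisfying (O1) gives $(l,r)$ satisfying the triangle, with $l_p=\omega_1$, $r_t=\omega_2$ and $r_e=\omega_2\cdot u$. So the map is injective by (S).

Given $\iota$, let $(l,r)$ be the pair provided by (S), and put $\omega_1=l_p$ and $\omega_2=r_t$. The triangle at $(t,p)$ is (O1). Restricting $(r_t*e)\circ a_{t,e,e}=t*\iota$ along $u$ shows that $r_t\cdot u$ satisfies the equation which characterizes $r_e$. Hence $\omega_2\cdot u=r_e=\iota$.
\end{proof}

\subsection{Reduction of the decagon and pseudoalgebra forms}

\begin{prop}\label{decagon}
The assignment $\Theta\mapsto Pm\cdot\Theta T$ is a bijection from the laws in octagon form to the decagon data satisfying \textup{(D1)}, \textup{(D2)} and \textup{(DC2)}.
\end{prop}

\begin{proof}
The assignment is injective, since restriction along $TPTPu$ recovers $\Theta$. For decagon data satisfying (D1) and (D2), Lemma \ref{monoidal} and (K) give (W10). In the normal collapse, (DC2) then says that $a_{t,v,t}=1$.

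A law in octagon form therefore gives (D1) and (D2) by Lemma \ref{monoidal}, and (DC2) by \eqref{trivial}.

Conversely, assume the three axioms and pass to the normal collapse. Applying $\sP$ to (DC2) and restricting gives $a_{x,y,t}=1$ for all $x$ and $y$. The pentagon at $(t,v,p,t)$ then reduces to $a_{t,v,v}=a_{t,v,p}*t$. This says that $\Omega=Pm\cdot\Theta T$ for $\Theta=\Omega\cdot TPTPu$. Now (O1) and (O2) hold by Lemma \ref{monoidal}.
\end{proof}

\begin{prop}\label{mc1}
The axioms \textup{(M1)} and \textup{(MC2)} imply \textup{(MC1)}.
\end{prop}

\begin{proof}
In $\E$, the axiom (MC2) reads
\begin{equation}\label{mc2}
(\xi\cdot mT)\circ(\xi*t)\circ a_{t,t,t}=(\xi\cdot Tm)\circ(t*\xi).
\end{equation}
Restricting along $TuT$ and cancelling $\xi$ gives $(r_t*t)\circ a_{t,e,t}=t*(\xi\cdot uT)$. By the triangle at $(t,t)$, it follows that $t*c=1$, where $c=(\xi\cdot uT)\circ l_t$. Restricting the first variable along $u$ gives $e*c=1$. Hence $c=1$, which is (MC1).
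\end{proof}

\begin{prop}\label{merge}
Given \textup{(M2)}, the axiom \textup{(M0)} is equivalent to \textup{(M1)} and \textup{(MC2)} together. Given \textup{(D2)}, the axiom \textup{(D0)} is equivalent to \textup{(D1)} and \textup{(DC2)} together.
\end{prop}

\begin{proof}
In both cases we must show that $\Gamma*\Delta=\Gamma'*\alpha$ implies $\Delta=1$ and $\Gamma=\Gamma'$, the converse being trivial.

Put $\iota=r_e$, and restrict $\Gamma$ and $\Gamma'$ along the units in all of their variables. In the case of (MC2), the formula \eqref{mc2} gives $\iota\circ(\iota*e)\circ a_{e,e,e}$ and $\iota\circ(e*\iota)$. In the case of (DC2), we get $r_{e*e}\circ a_{e,e,e}$ and $e*\iota$, where $r_{e*e}=\iota*e$ by naturality of $r$. Since the pentagon holds, the last assertion of (S) shows that in either case the two restrictions are the same invertible 2-cell $\gamma$. Its target $y$ is isomorphic to $e$.

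Thus $\gamma*\Delta=\gamma*\alpha$. It follows that $y*\Delta=1$, and so $\Delta=1$. We are left with $\Gamma*\alpha=\Gamma'*\alpha$. Restricting $\alpha$ along $ue$ gives $\Gamma*(e*e)=\Gamma'*(e*e)$, and so $\Gamma=\Gamma'$.
\end{proof}

Propositions \ref{firstthree}--\ref{merge} together prove Theorem \ref{main}.

\begin{rem}
In \cite{walker} the pseudoalgebra form is shown to be equivalent to a pseudodistributive law, and its four axioms are matched one by one with those of the no-iteration and warping forms. By Proposition \ref{mc1}, the axioms called (IC1) and (PC1) there are redundant as well.
\end{rem}

\section{Minimality of presentations of pseudodistributive laws}\label{sec:min}

\subsection{A family of examples}

Let $A$ be an abelian group. Define a 2-category $\mathscr{C}_A$ whose objects are sets and whose 1-cells are functions. For $f\colon X\to Y$, a 2-cell $f\To f$ is a function $c\colon X\to A$, and there are no other 2-cells. Vertical composition is addition. Whiskering is given by $(g\cdot c\cdot h)(x)=c(h(x))$. Let $\M$ be the Gray monoid of 2-endofunctors of $\mathscr{C}_A$, pseudonatural transformations and modifications.

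An abelian group $G$ gives a 2-monad $G\times-$ on $\mathscr{C}_A$, which acts on 2-cells by $(G\times c)(g,x)=c(x)$. Take $T=P=G\times-$, and let $\lambda$ swap the two factors $G$. Beck's diagrams commute strictly, and all structural cells are identities. By naturality with respect to the maps $X\to1$, a modification from a formal 1-cell to itself is just a function $G^n\to A$, where $n$ is the length of the domain.

Write $i,i',i''$ for the variables coming from $T$, and $j,j',j''$ for those coming from $P$. The ten axioms become the following.
\begin{gather*}
\omega_3(i,0,j)+\omega_1(j)=0\tag{W1}\\
\omega_2(i)+\omega_4(i,0,j)=0\tag{W2}\\
\omega_3(i,i'+i'',j)+\omega_3(i',i'',j)=\omega_3(i+i',i'',j)+\omega_3(i,i',j)\tag{W3}\\
\omega_4(i,j,j')+\omega_4(i,j+j',j'')=\omega_4(i,j',j'')+\omega_4(i,j,j'+j'')\tag{W4}\\
\begin{aligned}
&\omega_3(i,i',j)+\omega_3(i,i',j')+\omega_4(i,j,j')+\omega_4(i',j,j')\\
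&\qquad=\omega_4(i+i',j,j')+\omega_3(i,i',j+j')
\end{aligned}\tag{W5}\\
\omega_3(0,i,j)+\omega_1(j)=0\tag{W6}\\
\omega_2(i)+\omega_4(i,j,0)=0\tag{W7}\\
\omega_2(i+i')+\omega_3(i,i',0)=\omega_2(i)+\omega_2(i')\tag{W8}\\
\omega_4(0,j,j')+\omega_1(j+j')=\omega_1(j)+\omega_1(j')\tag{W9}\\
\omega_2(0)+\omega_1(0)=0\tag{W10}
\end{gather*}

\subsection{The number of coherence axioms}

By an \emph{axiom} we mean an equation between two parallel formal pastings of the data and the structural cells. Its boundary may be arbitrary.

\begin{thm}\label{lower}
Consider a presentation whose data are $\lambda$ and $k$ invertible 2-cells between formal 1-cells, subject to $n$ axioms. Suppose that, for all $T$, $P$ and $\lambda$, its models are in bijection with the pseudodistributive laws on $\lambda$. Then $n\ge k-1$. Also, no single axiom on pseudoalgebra data is equivalent to Walker's four.

Consequently, the least number of axioms is exactly three for the pseudomonoidal data, and exactly two for the octagon, decagon and pseudoalgebra data.
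\end{thm}

\begin{proof}
Take $G=0$ and $A=\mathbb{Z}/2$. Every formal 1-cell then has the identity as its value, and every 2-cell is an element of $A$. The value of a formal pasting is the sum of the cells which occur in it. So each axiom is a homogeneous linear equation on $A^k$, and $n$ axioms have at least $2^{k-n}$ solutions.

On the other hand, the ten equations above reduce to $\omega_1=\omega_2=\omega_3=\omega_4$. So there are exactly two pseudodistributive laws on $\lambda$, and $k-n\le1$.

For pseudoalgebra data with $\alpha$ the identity, the four axioms reduce to $\psi=\xi$ and $\Psi=0$. These have two solutions in $A^3$, whereas a single axiom has at least four. The bounds are attained by Theorem \ref{main}.
\end{proof}

\subsection{Independence of the classical axioms}

The next theorem shows that Definition \ref{three} had to use an equation from outside the classical list.

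\begin{thm}\label{subsets}
A subset of \textup{(W1)--(W10)} implies all ten axioms if and only if it contains \textup{(W3)}, \textup{(W4)} and \textup{(W5)}, at least one of \textup{(W1)} and \textup{(W6)}, and at least one of \textup{(W2)} and \textup{(W7)}. In particular, \textup{(W1)--(W5)} are independent.
\end{thm}

\begin{proof}
For necessity, take $G=A=\mathbb{Z}$. In each row of the table below, the three cells not mentioned are zero. Substitution in the equations above shows that exactly the listed axioms fail.
\begin{center}
\medskip
\begin{tabular}{l|l}
nonzero cell & axioms which fail\\ \hline
$\omega_1(j)=j$ & (W1), (W6)\\
$\omega_2(i)=i$ & (W2), (W7)\\
$\omega_3(i,i',j)=i^2i'j$ & (W3)\\
$\omega_4(i,j,j')=ij^2j'$ & (W4)\\
$\omega_3(i,i',j)=ii'j^2$ & (W5)
\end{tabular}
\medskip
\end{center}

The sufficiency of (W1)--(W5) is Walker's theorem, which builds on \cite{marm2008}. We give a short direct argument covering all the cases.

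Assume (W3), and let $w_6$ be the left side of (W6). Restricting (W3) along $TuTP$ and cancelling $\omega_3$ gives
\[
\alpha\cdot T(\omega_3\cdot uTP)=Pm\cdot(\omega_3\cdot TuP)T\cdot T\lambda.
\]
Composing with the cell $\alpha\cdot T(Pm\cdot\omega_1T\cdot\lambda)=Pm\cdot(\alpha\cdot T\omega_1)T\cdot T\lambda$, we get
\[
\alpha\cdot Tw_6=Pm\cdot w_1T\cdot T\lambda.
\]
Since $\lambda\cdot uP\cong Pu$, the left side restricted along $uTP$ is conjugate to $w_6$, and the right side restricted along $TuP$ is conjugate to $w_1$. So (W1) and (W6) are equivalent. Dually, (W2) and (W7) are equivalent given (W4).

We may thus assume (W1)--(W7). We work in $\E$ with $\Theta=\Theta[\omega]$. The axiom (W7) says that $\omega_4\cdot TP\eta=r_\lambda^{-1}$. So the restriction of (W5) along $T^2P\eta$ is
\[
(\omega_3*e)\circ a_{t,\lambda,e}\circ(t*r_\lambda^{-1})=r_{\lambda\cdot mP}^{-1}\circ\omega_3.
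\]
By naturality of $r$, this says that $r_{t*\lambda}\circ a_{t,\lambda,e}=t*r_\lambda$. Restricting along $T^2\eta$ and using $\lambda\cdot T\eta\cong t$ gives $r_{t*t}\circ a_{t,t,e}=t*r_t$. By Lemma \ref{recover}, $\omega_3=(\xi*p)\circ a_{t,t,p}$ with $\xi=Pm\cdot\omega_2T$. Hence
\[
(\omega_2\cdot m)\circ(\omega_3\cdot T^2\eta)=r_{t\cdot m}\circ(\xi*e)\circ a_{t,t,e}=\xi\circ r_{t*t}\circ a_{t,t,e}=\xi\circ(t*r_t).
\]
This is (W8), and (W9) is dual. Finally, $\omega_3\cdot uu\eta$ equals $e*r_e$ by (W8), and it equals $(e*l_e)^{-1}$ by (W1). So $r_e\circ l_e=1$, which is (W10).
\end{proof}

The same examples settle the question about the decagon.

\begin{prop}
The axiom \textup{(DC2)} does not follow from \textup{(D1)} and \textup{(D2)}.
\end{prop}

\begin{proof}
Take $G=A=\mathbb{Z}$, $\omega_1=\omega_2=0$ and $\Omega(i,j,i',j',i'')=ii'i''$. The axiom (D1) asks that $\Omega(i,0,0,j',i'')=0$, which holds. The axiom (D2) is the identity
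\[
(w+x)yz+wx(y+z)=wxy+w(x+y)z+xyz
\]
in the four variables coming from $T$. But (DC2) asks that $\Omega(i,j,i',0,i'')=0$, which fails.
\end{proof}

\begin{rem}
A decagon pasted from $\omega_3$ and $\omega_4$ has the form $Pm\cdot\Theta T$, so in this example it does not depend on $i''$. The comparison between pseudomonoidal data satisfying (W1) and (W2) and decagon data satisfying (D1) is therefore not surjective, although the ``restricted equivalence'' lemma of \cite{walker} states that it is a bijection. It is injective by Lemma \ref{recover}. The equivalence of the full decagon form with pseudodistributive laws is unaffected, by Propositions \ref{firstthree} and \ref{decagon}.
\end{rem}

\end{document}
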